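\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\pf}{\mathfrak p}
\newcommand{\Cc}{\mathcal C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rec}{\operatorname{rec}}

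\begin{document}

\title{On the Heights of Generators of Ring Class Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11G50, 11R37}

\begin{abstract}
We prove that a generator of a ring class field of large degree, modular or not, has large Weil height as soon as enough small primes split in the base field and ramify at most tamely. For almost all discriminants $d<0$ the height is $\gg\log\log\log|d|$. The ring class fields of squarefree conductor generate a field with the Northcott property, and the field generated by all singular moduli of one imaginary quadratic field has only finitely many integers of bounded house. The main new point is a way to use Frobenius congruences at ramified primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $d<0$ be a discriminant, $K_d=\Q(\sqrt d)$, and $H_d$ the ring class field of the order of discriminant $d$. By the theory of complex multiplication, any singular modulus of discriminant $d$ generates $H_d$ over $K_d$. Its minimal polynomial has enormous coefficients, and Weber \cite{Weber} found that certain modular functions of level $48$ give far smaller generators. For instance, $H_{-55}$ is generated by a root of $x^4+x^3-2x-1$. Yui and Zagier \cite{YZ} conjectured a factorization of the resultants of Weber's polynomials, which was proved by Li and Yang \cite{LY}. Such small generators are what makes complex multiplication usable in primality proving \cite{AM}, and one would like to know how small a generator of $H_d$ can be.

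We measure size by the absolute logarithmic Weil height $h$. The height of a singular modulus grows at least like a constant times $\log|d|$ (see \cite{Hab}). Replacing $j$ by another modular function $g$ divides the height, asymptotically, by the \emph{reduction factor}
$$
r(g):=\frac{[\C(j,g):\C(j)]}{[\C(j,g):\C(g)]},
$$
which is $72$ for Weber's functions. Br\"oker and Stevenhagen showed that little more can be gained in this way.

\begin{theorem}[\cite{BS}]\label{thm:BS}
Every non-constant modular function $g$ for a congruence subgroup satisfies $r(g)<100.83$.
\end{theorem}

This says nothing about generators that do not come from one fixed modular function. For those, the best lower bounds that we know of do not grow with $d$. Amoroso and Zannier \cite{AZ} proved that $h(\alpha)\ge 3^{-14}$ for every $\alpha\in H_d^\times$ of infinite order, and the bound given by Silverman's discriminant inequality \cite{Sil} tends to zero. So it was conceivable that the fields $H_d$ have generators of bounded height, as cyclotomic fields do. Our first result rules this out for almost all $d$.

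\begin{theorem}\label{thm:almostall}
For all discriminants $d<0$ outside a set of density zero, every $\alpha$ with $H_d=K_d(\alpha)$ satisfies
$$
h(\alpha)\ge \frac{\log\log\log|d|}{15000}.
$$
\end{theorem}

The underlying phenomenon has nothing to do with modular functions. Let $K$ be any number field of degree $m\ge2$, and $K[f]$ the ring class field of the order $\Z+f\OO_K$. Thus $K[1]$ is the Hilbert class field. By a \emph{ring class extension} of $K$ we mean a field $L$ with $K\subset L\subset K[f]$ for some $f$. We call a prime $p$ \emph{good} for $L/K$ if it splits completely in $K$ and $L/K$ is at most tamely ramified above $p$. For a finite set $P$ of primes, put
\begin{equation}\label{eq:SP}
S(P):=\sum_{p\in P}\frac{\log p}{p}.
\end{equation}
The main result of this paper is the following inequality, which is uniform in both the base field and the conductor.

\begin{theorem}\label{thm:main}
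For every $m\ge 2$ and every finite set $P$ of primes there is an integer $n_0(m,P)$ with the following property. Let $K$ be a number field of degree $m$, and $K(\alpha)/K$ a ring class extension of degree at least $n_0(m,P)$ for which every $p\in P$ is good. Then
\begin{equation}\label{eq:main}
h(\alpha)\ge (10m)^{-6}S(P).
\end{equation}
\end{theorem}

Following Bombieri and Zannier \cite{BZ}, a field of algebraic numbers has the \emph{Northcott property} if each of its subsets of bounded height is finite. Because ramification is allowed in Theorem \ref{thm:main}, it applies to infinite extensions in which all but finitely many primes ramify. Write $\|\alpha\|^2$ for the mean of $|\alpha'|^2$ over the complex conjugates $\alpha'$ of $\alpha$. In particular $\|\alpha\|$ is at most the house $\max|\alpha'|$.

\begin{theorem}\label{thm:Northcott}
Let $K$ be a number field of degree $m\ge2$.
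\begin{enumerate}
\item The compositum of the fields $K[f]$ with $f$ squarefree has the Northcott property.
\item Suppose $m=2$. For every $B>0$, the compositum of all the fields $K[f]$ contains only finitely many algebraic integers $\alpha$ with $\|\alpha\|\le B$.
\end{enumerate}
\end{theorem}

When $K$ is imaginary quadratic, the field in (2) is the one generated over $K$ by all singular moduli belonging to $K$.

\begin{remark}
Bombieri and Zannier \cite[Theorem 2]{BZ} proved the Northcott property for Galois extensions of $\Q$ in which $\sum_p \frac{\log p}{e_p(p^{f_p}+1)}$ diverges, where $e_p$ and $f_p$ are the ramification index and the residue degree. For imaginary quadratic $K$ this sum converges for the fields in Theorem \ref{thm:Northcott}, since $f_p\ge2$ at inert primes and $f_p=\infty$ at split primes. Widmer's criterion \cite{Wid} asks for much faster growth of discriminants. See \cite{Kala} for a recent account of the Northcott property, \cite{PTW} for its analogue for the house, and \cite{Gal} for constant lower bounds in composita of Hilbert class fields.
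\end{remark}

The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item Find a finite family of conjugates of $\alpha$ such that, for each $p\in P$, the $p$-th power of each member is congruent to a linear form in at most $p/2$ members, at one of the primes of $K$ above $p$.
\item Form a determinant of monomials in these conjugates. The congruences make it divisible by high powers of all the primes in $P$ at once, provided that a certain Hilbert function drops when they are applied.
\item Choose the degrees of the monomials so that the drop takes place, whatever algebraic relations the conjugates satisfy.
\end{enumerate}
The use of Frobenius congruences in abelian extensions goes back to Amoroso and Dvornicich \cite{AD}, and their use inside a determinant to Cantor and Straus \cite{CS}. Adding up the contributions of many primes to one determinant is also the principle of Salberger's global determinant method \cite{Sal}.

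To see the difficulty, suppose that $p$ has ramification index $p-1$. The congruence $z^p\equiv\sigma z$ then holds only modulo a uniformizer $\pi$. Such a prime contributes about $(\log p)/p^2$, and the sum of these terms converges. We replace $\sigma z$ by a combination of about half of its inertia conjugates. For example, when $p=5$ and $\tau\pi=\xi\pi$ with $\xi^2=-1$, one has
$$
z^5\equiv\frac{\tau\sigma z-\xi\,\sigma z}{1-\xi}\bmod \pi^2.
$$
In general this gives a congruence modulo $\sqrt p$, which still trades degree $p$ in one variable for degree one in at most $p/2$ others. To profit from such a modest saving, we choose the degrees so as to nearly maximize the Hilbert polynomial for a given sum of degrees. Any substitution that lowers the sum by a fixed proportion must then lower the dimension. We also need the degrees to be concentrated on few variables, and we arrange this by random sampling, as in Maurey's empirical method \cite{Pis}.

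\begin{remark}
The ring class hypothesis enters Theorem \ref{thm:main} only in the first step. The product of the Frobenius elements above $p$ is trivial, and this allows the family to be finite. Some such hypothesis is needed, as the roots of unity of large prime order show.
\end{remark}

\begin{remark}
In view of Theorem \ref{thm:BS}, we expect that every generator of $H_d$ has height $\gg\log|d|$ for every $d$. We fall short of this in three ways. The rate in Theorem \ref{thm:almostall} is much slower. We obtain nothing when all small primes are inert in $K_d$. Finally, we can treat arbitrary wild ramification for $\|\alpha\|$, but not for $h(\alpha)$.
\end{remark}

Section \ref{sec:prelim} fixes the notation and constructs the family of conjugates. Section \ref{sec:local} contains the local calculations, and Section \ref{sec:det} the determinant inequality. In Section \ref{sec:Hilbert} we choose the degrees and prove Theorems \ref{thm:main} and \ref{thm:Northcott}. That argument gives no value for $n_0(m,P)$. In Section \ref{sec:unram} we make a different choice of degrees, which is explicit but needs unramified primes, and deduce Theorem \ref{thm:almostall}.

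\section{Preliminaries}\label{sec:prelim}

\subsection{Heights.}
For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and put $n_v:=[L_v:\Q_v]/[L:\Q]$. Then for $\alpha\in L^\times$
$$
h(\alpha)=\sum_v n_v\log\max(1,|\alpha|_v),\qquad \sum_v n_v\log|\alpha|_v=0.
$$
Conjugate numbers have the same height. By Northcott's theorem, there are only finitely many algebraic numbers of bounded height and bounded degree. For a non-zero algebraic integer $\alpha$, the inequality of the arithmetic and geometric means gives
\begin{equation}\label{eq:mean}
\|\alpha\|\ge1,\qquad h(\alpha)\le\tfrac12\log(1+\|\alpha\|^2).
\end{equation}

\subsection{Ring Class Extensions.}
We use class field theory as in \cite{Neu}, with uniformizers corresponding to arithmetic Frobenius elements. Put $\OO_f:=\Z+f\OO_K$. Then $K[f]$ is the class field of the subgroup
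$$
K^\times\, (K\otimes\R)^\times\,(\OO_f\otimes\hat\Z)^\times\subset\A_K^\times,
$$
and $K[f]\subset K[f']$ when $f\mid f'$. This subgroup contains $\A_\Q^\times=\Q^\times\R_{>0}\hat\Z^\times$.

Let $L\subset K[f]$ be a ring class extension of $K$, and $G:=\Gal(L/K)$. Suppose that $p$ splits completely in $K$, and fix a primitive $(p-1)$-th root of unity $u_p\in\Z_p$. For each prime $\pf\mid p$ of $K$ we have the local Artin map $\rec_\pf:\Q_p^\times=K_\pf^\times\to G$, and we set
$$
\sigma_\pf:=\rec_\pf(p),\qquad \tau_\pf:=\rec_\pf(u_p).
$$

\begin{lemma}\label{lem:cft}
In the situation above, the following statements hold.
\begin{enumerate}
\item One has $\prod_{\pf\mid p}\sigma_\pf=1$.
\item If $p^2\nmid f$, then $p$ is good for $L/K$. If $p\nmid f$, then $p$ is unramified in $L$.
\item If $m=2$, then $L/\Q$ is Galois and $\Gal(K/\Q)$ acts on $G$ by inversion.
\end{enumerate}
\end{lemma}

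\begin{proof}
The product in (1) is the Artin symbol of an element of $\A_\Q^\times$. For (2), the group $(\OO_f\otimes\Z_p)^\times$ contains $1+p(\OO_K\otimes\Z_p)$ if $p^2\nmid f$, and equals $(\OO_K\otimes\Z_p)^\times$ if $p\nmid f$. For (3), the subgroup defining $K[f]$ is stable under conjugation and contains $t\bar t\in\A_\Q^\times$ for every id\`ele $t$. So the claim holds for $K[f]$. It follows for $L$, because every subgroup is stable under inversion.
\end{proof}

\subsection{A Family of Conjugates.}\label{subsec:family}
Now let $L=K(\alpha)$, and let $P$ be a finite set of good primes. We treat two cases together. In the \emph{tame case} we assume nothing more, and put
$$
e_p:=p-1,\qquad r_p:=\lfloor p/2\rfloor.
$$
In the \emph{unramified case} we assume that all $p\in P$ are unramified in $L$, and put $e_p:=r_p:=1$. In both cases $\tau_\pf^{e_p}=1$ for $\pf\mid p$, and
\begin{equation}\label{eq:re}
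e_p/2\le r_p\le e_p,\qquad r_p\le p/2.
\end{equation}

Label the primes of $K$ above $p$ as $\pf_j$ with $j\in\Z/m\Z$. To an element $(j;l_0,\dots,l_{m-1})$ of
$$
A_p:=\Z/m\Z\times(\Z/e_p\Z)^m,
$$
with $0\le j<m$, we attach the element $\sigma_{\pf_0}\cdots\sigma_{\pf_{j-1}}\tau_{\pf_0}^{l_0}\cdots\tau_{\pf_{m-1}}^{l_{m-1}}$ of $G$. For $s\in A:=\prod_{p\in P}A_p$, let $g_s\in G$ be the product of the elements attached to the components of $s$, and put
$$
x_s:=g_s\alpha.
$$
If the $p$-component of $s$ is $(j;l_0,\dots,l_{m-1})$, we call $j$ the \emph{$p$-type} of $s$. For $0\le i<r_p$, let $s(p,i)\in A$ be obtained from $s$ by adding $i$ to $l_j$ and then $1$ to $j$. Its $p$-type differs from that of $s$, because $m\ge2$. We have
\begin{equation}\label{eq:succ}
x_{s(p,i)}=\tau_{\pf_j}^i\sigma_{\pf_j}x_s,
\end{equation}
where Lemma \ref{lem:cft}(1) is used for $j=m-1$. In either case, the set $A$ and the maps $s\mapsto s(p,i)$ depend only on $m$ and $P$.

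\subsection{Spaces of Monomials.}
Let $\N=\{0,1,2,\dots\}$. We write $(\be_s)_{s\in A}$ for the standard basis of $\R^A$, and put $\one:=\sum_s\be_s$ and $|\ba|:=\sum_s a_s$. Vectors are compared coordinatewise. For $\ba\in\R_{\ge0}^A$ define
$$
W(\ba):=\sum_{\bt\in\N^A,\ \bt\le\ba}K\,x^{\bt}\subset L,\qquad D(\ba):=\dim_K W(\ba),
$$
where $x^\bt=\prod_s x_s^{t_s}$. Clearly
\begin{equation}\label{eq:trivial}
1\le D(\ba)\le\prod_{s\in A}(a_s+1).
\end{equation}
Since $L\otimes_KL\cong L^G$, the number $D(\ba)$ is also the rank of the matrix $(gx^\bt)_{g\in G,\ \bt\le\ba}$.

\section{Local Calculations}\label{sec:local}

Let $\Q_p^\nr$ be the maximal unramified extension of $\Q_p$, and $\Z_p^\nr$ its ring of integers.

\subsection{Tame Ramification.}\label{subsec:tame}
Fix $p\in P$, write $e=e_p$ and $r=r_p$, and let $E:=\Q_p^\nr(\pi)$ with $\pi^e=-p$. In the tame case $E$ is the maximal tamely ramified abelian extension of $\Q_p$, and in the unramified case $E=\Q_p^\nr$. Let $\sigma,\tau\in\Gal(E/\Q_p)$ be the Artin symbols of $p$ and $u_p$. Then $\sigma$ is the Frobenius on $\Q_p^\nr$, and multiplies $\pi$ by a root of unity in $\Z_p$. The element $\tau$ fixes $\Q_p^\nr$, and $\tau\pi=\xi\pi$ for a primitive $e$-th root of unity $\xi\in\Z_p$.

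If $\iota:L\to\overline\Q_p$ is any embedding that induces the prime $\pf$ of $K$, then $\iota(L)\subset E$. The compatibility of local and global class field theory gives
\begin{equation}\label{eq:localglobal}
\iota\circ\sigma_\pf=\sigma\circ\iota,\qquad \iota\circ\tau_\pf=\tau\circ\iota.
\end{equation}

\begin{lemma}\label{lem:congruence}
There are $\lambda_0,\dots,\lambda_{r-1}\in\Z_p$ such that for all $z\in\OO_E$
$$
z^p\equiv\sum_{i=0}^{r-1}\lambda_i\,\tau^i\sigma z\bmod\pi^r.
$$
\end{lemma}

\begin{proof}
Define the $\lambda_i$ by
$$
Q(T)=\sum_{i=0}^{r-1}\lambda_iT^i:=\prod_{l=1}^{r-1}\frac{T-\xi^l}{1-\xi^l}.
$$
They lie in $\Z_p$, since $1-\xi^l$ is a unit for $0<l<e$. Write $z=\sum_{l<e}c_l\pi^l$ and $\sigma z=\sum_{l<e}c'_l\pi^l$ with $c_l,c_l'\in\Z_p^\nr$. As $p$ divides $\pi^p$, we have $z^p\equiv c_0^p\equiv\sigma c_0=c_0'\bmod p$. On the other hand,
$$
Q(\tau)\sigma z=\sum_{l<e}Q(\xi^l)c_l'\pi^l\equiv c_0'\bmod\pi^r.
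$$
Since $\pi^r$ divides $p$, the lemma follows.
\end{proof}

\subsection{Wild Ramification.}
The next lemma is needed only for Theorem \ref{thm:Northcott}(2). Its proof adapts the mean square argument used by Cassels \cite{Cas} for cyclotomic integers.

\begin{lemma}\label{lem:wild}
Let $K$ be quadratic, and $\alpha$ an algebraic integer such that $L=K(\alpha)$ is a ring class extension of $K$. If an odd prime $p$ splits in $K$ and is wildly ramified in $L$, then $p\le2\|\alpha\|^2+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cft}(3), all primes of $L$ above $p$ have the same inertia group $I\subset G$. It is a quotient of $\Z_p^\times$, so it has a unique subgroup $\langle\gamma\rangle$ of order $p$. Consider the resolvents
$$
\theta_j:=\frac1p\sum_{i\bmod p}\zeta_p^{-ij}\gamma^i\alpha\in L(\zeta_p),\qquad j\in\Z/p\Z.
$$

We first show that they are algebraic integers. Only the places above $p$ are in question, so let $\iota:L(\zeta_p)\to\overline\Q_p$ be an embedding. By the local Kronecker--Weber theorem, $\iota(L)\subset\Q_p^\nr(\zeta)$ for a root of unity $\zeta$ of order $p^k$. Take $k$ minimal. Then $k\ge2$, and the group $C:=\Gal(\Q_p^\nr(\zeta)/\Q_p^\nr(\zeta^p))$ of order $p$ acts non-trivially on $\iota(L)$. Hence $C$ maps isomorphically onto $\langle\gamma\rangle$. The summands in
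$$
\Z_p^\nr[\zeta]=\bigoplus_{l=0}^{p-1}\Z_p^\nr[\zeta^p]\,\zeta^l
$$
are the eigenspaces for the $p$ characters of $C$. Thus $\iota(\theta_j)$ is the projection of $\iota(\alpha)$ to one of them, and is integral.

Next, let $M:=L\cap\Q(\zeta_p)$. The field $KM$ is abelian over $\Q$, so inversion is trivial on the cyclic group $\Gal(KM/K)\cong\Gal(M/\Q)$. Therefore $[M:\Q]\le2$, and $\Gal(L(\zeta_p)/L)$ is a subgroup of index at most $2$ in $(\Z/p\Z)^\times$. An element $c$ of this subgroup sends $\theta_j$ to $\theta_{cj}$. Since $\gamma\alpha\ne\alpha$, we have $\theta_j\ne0$ for some $j\neq0$, and hence for at least $(p-1)/2$ values of $j$.

Finally, Parseval's identity gives $\sum_j|\rho\theta_j|^2=\frac1p\sum_i|\rho\gamma^i\alpha|^2$ for every embedding $\rho:L(\zeta_p)\to\C$. Averaging over $\rho$ and using \eqref{eq:mean}, we obtain $\|\alpha\|^2=\sum_j\|\theta_j\|^2\ge(p-1)/2$.
\end{proof}

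\section{A Determinant Inequality}\label{sec:det}

We keep the setting of Section \ref{subsec:family}. Let $p\in P$, and let $J\subset A$ be a set of indices that all have the same $p$-type. For $\ba\in\R^A_{\ge0}$, define
\begin{equation}\label{eq:move}
\ba^{p,J}:=\sum_{s\notin J}a_s\be_s+\sum_{s\in J}\frac{a_s}{p}\sum_{i=0}^{r_p-1}\be_{s(p,i)}.
\end{equation}
This vector records the degrees that remain after the variables in $J$ have been eliminated by means of Lemma \ref{lem:congruence}. By \eqref{eq:re},
\begin{equation}\label{eq:saving}
|\ba^{p,J}|\le|\ba|-\frac12\sum_{s\in J}a_s.
\end{equation}
For $k\in\N$, we call a finite set $\Cc\subset\R_{\ge0}^A$ a \emph{$k$-cover of $(\ba,p,J)$} if for every $(k_s)\in\N^J$ with $\sum_sk_s<k$ there is a $\bc\in\Cc$ such that
\begin{equation}\label{eq:cover}
\ba^{p,J}+\sum_{s\in J}p(k_s+1)\be_s\le\bc.
\end{equation}

\begin{proposition}\label{prop:det}
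Let $\ba\in\N^A$. For each $p\in P$, let $J_p\subset A$ be a set of indices of the same $p$-type, let $k_p\in\N$, and let $\Cc_p$ be a $k_p$-cover of $(\ba,p,J_p)$. Then
\begin{equation}\label{eq:det}
|\ba|\,h(\alpha)+\frac12\log D(\ba)\ \ge\ \frac1{2m}\sum_{p\in P}k_p\log p\,\Bigg(1-\sum_{\bc\in\Cc_p}\frac{D(\bc)}{D(\ba)}\Bigg).
\end{equation}
\end{proposition}

\begin{proof}
Put $D:=D(\ba)$ and $D_p:=\sum_{\bc\in\Cc_p}D(\bc)$. Choose a non-zero $D\times D$ minor $\Delta\in L$ of the matrix $(gx^\bt)_{g\in G,\ \bt\le\ba}$, and let $G_0\subset G$ index its rows. For a place $v$ of $L$, set
$$
M_v:=\prod_{g\in G_0}\prod_{s\in A}\max(1,|gx_s|_v)^{a_s}.
$$
Each $gx_s$ is a conjugate of $\alpha$, so $\sum_vn_v\log M_v=D|\ba|h(\alpha)$. We have $|\Delta|_v\le M_v$ at finite places, and $|\Delta|_v\le D^{D/2}M_v$ at infinite places by Hadamard's inequality.

Fix $p\in P$, let $j$ be the common $p$-type of the indices in $J_p$, and let $\pf=\pf_j$. We claim that
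\begin{equation}\label{eq:claim}
|\Delta|_v\le p^{-k_p(D-D_p)/2}M_v\qquad\text{for all }v\mid\pf.
\end{equation}
Since $\sum_{v\mid\pf}n_v=1/m$, the product formula for $\Delta$ then gives \eqref{eq:det}.

To prove the claim we may assume $D_p<D$. We drop the subscript $p$ from $J_p,k_p,r_p$ and use the notation of Section \ref{subsec:tame}. Let $\iota:L\to E$ be an embedding that induces $v$, and write $x_s(g):=\iota(gx_s)$.

We first pass to coordinates in which all conjugates are integral. The residue field of $\Q_p^\nr$ is infinite. So we can choose $\beta\in\Z_p^\nr$ such that neither $\beta$ nor $\sigma\beta$ is congruent modulo $\pi$ to any of the integral elements among the $\iota(g\alpha)$. Put $\beta_s:=\beta$ for $s\in J$ and $\beta_s:=\sigma\beta$ for $s\notin J$. Then $|x_s(g)-\beta_s|=\max(1,|x_s(g)|)$, and so
$$
z_s(g):=(x_s(g)-\beta_s)^{-1}\in\OO_E.
$$
For $\bt\le\ba$, we have the following identity of functions on $G$:
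$$
x^\bt=\prod_s(x_s-\beta_s)^{a_s}\cdot\prod_s z_s^{a_s-t_s}(1+\beta_sz_s)^{t_s}.
$$
It follows that $|\Delta|_v=M_v|\det Z|$, where each column of $Z$ has the form $(\Phi(z(g)))_{g\in G_0}$ for a polynomial $\Phi$ over $\OO_E$ of multidegree at most $\ba$. Also, for any $\bc\in\R^A_{\ge0}$, the functions $g\mapsto z(g)^\bt$ with $\bt\le\bc$ span an $E$-vector space $V(\bc)$ of dimension $D(\bc)$. Indeed, multiplication by the nowhere vanishing function $\prod_s(x_s-\beta_s)^{\lfloor c_s\rfloor}$ maps $V(\bc)$ onto the span of the functions $g\mapsto x(g)^\bt$ with $\bt\le\bc$.

Now let $s\in J$. The indices $s(p,i)$ do not lie in $J$, the group $G$ is abelian, and $\tau$ fixes $\sigma\beta$. So \eqref{eq:succ} and \eqref{eq:localglobal} give $\tau^i\sigma(z_s(g))=z_{s(p,i)}(g)$. Define the polynomials
$$
\ell_s:=\sum_{i<r}\lambda_iz_{s(p,i)},\qquad \phi_s:=z_s^p-\ell_s.
$$
By Lemma \ref{lem:congruence}, $\phi_s(z(g))\in\pi^r\OO_E$ for all $g\in G$. For an exponent $t=pq+t'\le a_s$ with $0\le t'<p$, we expand
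$$
z_s^t=\sum_{k_s=0}^q\binom q{k_s}z_s^{t'}\phi_s^{k_s}\ell_s^{q-k_s}.
$$
The term with index $k_s$ has degree less than $p(k_s+1)$ in $z_s$, and degree at most $q\le a_s/p$ in each $z_{s(p,i)}$.

Apply this expansion, for all $s\in J$, to each monomial of $\Phi$. A resulting term with $\sum_sk_s\ge k$ takes values in $\pi^{rk}\OO_E$. A term with $\sum_sk_s<k$ has multidegree at most the left hand side of \eqref{eq:cover}, so it defines a function in $V(\bc)$ for some $\bc\in\Cc_p$. Hence
$$
Z=Z'+\pi^{rk}Z'',
$$
where $Z'$ and $Z''$ have entries in $\OO_E$ and $Z'$ has rank at most $D_p$. When $\det Z$ is expanded by multilinearity in the columns, every term with more than $D_p$ columns from $Z'$ vanishes. So $\pi^{rk(D-D_p)}$ divides $\det Z$. Since $|\pi^r|\le p^{-1/2}$ by \eqref{eq:re}, this proves \eqref{eq:claim}.
\end{proof}

\section{Hilbert Polynomials and the Proof of the Main Theorem}\label{sec:Hilbert}

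In this section we work in the tame case, with $m$ and $P$ fixed.

\subsection{Passing to the Limit.}
Consider a sequence of ring class extensions $L_i=K_i(\alpha_i)$ of fields $K_i$ of degree $m$, for which all $p\in P$ are good, and such that $[L_i:K_i]\to\infty$. The index set $A$ is the same for all $i$. Let $D_i(\ba)$ be the dimension attached to $\alpha_i$.

\begin{lemma}\label{lem:limit}
There is a function $D:\R_{\ge0}^A\to\N$ with the following properties.
\begin{enumerate}
\item For every finite subset of $\R^A_{\ge0}$, there is an $i$ such that $D_i=D$ on that subset.
\item There are integers $a_0\ge0$ and $\nu\ge1$, and a non-zero homogeneous polynomial $F$ on $\R^A$ of degree $\nu$, of degree at most one in each variable, such that
$$
D(\ba)=F(\ba)+O\big((1+|\ba|)^{\nu-1}\big)\qquad\text{for all }\ba\ge a_0\one.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a non-principal ultrafilter on the set of indices $i$, and let $K^*\subset L^*$ be the ultraproducts of the fields $K_i\subset L_i$. The families of conjugates define elements $x_s\in L^*$ for $s\in A$. Let $W^*(\ba)$ be the $K^*$-span of the monomials $x^\bt$ with $\bt\le\ba$, and $D(\ba)$ its dimension. A finite set of monomials is linearly dependent over $K^*$ if and only if it is so over $K_i$ for almost all $i$ in the sense of the ultrafilter. Hence $D(\ba)=D_i(\ba)$ for almost all $i$, which gives (1).

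The $\N^A$-graded $K^*$-algebra $\bigoplus_{\ba\in\N^A}W^*(\ba)T^\ba$ is generated by the elements $T_s$ and $x_sT_s$ of degree $\be_s$. By the theorem of Hilbert and van der Waerden \cite{vdW}, the Hilbert function of such an algebra agrees with a polynomial once all coordinates of $\ba\in\N^A$ are at least some $a_0$. Let $\nu$ be the total degree of this polynomial, and $F$ its homogeneous part of degree $\nu$. The bound \eqref{eq:trivial} holds for $D$, so the polynomial has degree at most one in each variable. Each $x_s$ is transcendental over $K^*$, because $[L_i:K_i]\to\infty$. Thus $D$ is unbounded and $\nu\ge1$. Since $D(\ba)$ depends only on the integer parts of the $a_s$, we obtain (2).
\end{proof}

By (2), the polynomial $F$ is non-negative on $\R^A_{\ge0}$. Let $\mu>0$ be its maximum on the simplex $\{\bw\ge0:|\bw|=1\}$. By homogeneity,
\begin{equation}\label{eq:max}
F(\bv)\le\mu|\bv|^\nu\qquad\text{for all }\bv\in\R^A_{\ge0}.
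\end{equation}

\subsection{Choosing the Degrees.}
The next lemma shows that \eqref{eq:max} is almost attained at a vector with few non-zero coordinates, however large $A$ may be. This will keep our covers small.

\begin{lemma}\label{lem:sparse}
Let $R:=8m\nu$. There is a vector $\bb\in\N^A$ with $|\bb|=R$ and
$$
F(\bb)\ge\mu R^\nu\exp\Big(-\frac{\nu}{8m}\Big).
$$
\end{lemma}

\begin{proof}
Let $\bw$ be a point of the simplex with $F(\bw)=\mu$, viewed as a probability measure on $A$. Draw $R$ independent samples from $\bw$, and let $b_s$ be the number of samples equal to $s$. For distinct $s_1,\dots,s_\nu\in A$, the product $b_{s_1}\cdots b_{s_\nu}$ counts the ordered $\nu$-tuples of distinct draws with outcomes $s_1,\dots,s_\nu$. Its expectation is therefore $R(R-1)\cdots(R-\nu+1)\,w_{s_1}\cdots w_{s_\nu}$. Every monomial of $F$ is a product of $\nu$ distinct variables. So the expectation of $F(\bb)$ is
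$$
\mu R^\nu\prod_{l=0}^{\nu-1}\Big(1-\frac lR\Big)\ge\mu R^\nu\exp\Big(-\frac{\nu^2}R\Big),
$$
where we used $1-t\ge\exp(-2t)$ for $0\le t\le1/2$. Some outcome is at least as large as the expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $P$ is not empty. If the theorem fails for $m$ and $P$, there is a sequence as above with
\begin{equation}\label{eq:contra}
h(\alpha_i)<(10m)^{-6}S(P)\qquad\text{for all }i.
\end{equation}
Take $D,a_0,\nu,F,R,\bb$ from Lemmas \ref{lem:limit} and \ref{lem:sparse}, and set
$$
\eta:=\frac1{8m},\qquad\delta:=\frac1{(10m)^3},\qquad\ba:=N\bb+a_0\one,\qquad k_p:=\Big\lfloor\frac{\delta\eta RN}p\Big\rfloor.
$$
Here $N$ is a large integer, and all implied constants below are independent of $N$. By the two lemmas,
\begin{equation}\label{eq:Da}
D(\ba)\ge(1+o(1))\,\mu(RN)^\nu\exp\Big(-\frac\nu{8m}\Big)\qquad(N\to\infty).
\end{equation}

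Fix $p\in P$. There are $m$ possible $p$-types. So we can choose a set $J=J_p$ of indices of the same $p$-type, contained in the support of $\bb$, such that $\sum_{s\in J}b_s\ge R/m$. Note that $|J|\le R$. Let $\Cc_p$ consist of the vectors
$$
\bc_\bn:=\ba^{p,J}+\sum_{s\in J}\big(\eta N(n_s+1)+p\big)\be_s,\qquad\bn\in\N^J,\quad|\bn|\le\delta R.
$$
This is a $k_p$-cover of $(\ba,p,J)$. Indeed, if $\sum_sk_s<k_p$, then $n_s:=\lfloor pk_s/(\eta N)\rfloor$ satisfies $|\bn|\le\delta R$, and \eqref{eq:cover} holds with $\bc=\bc_\bn$. The size of the cover is bounded by
\begin{equation}\label{eq:count}
|\Cc_p|\le\sum_{\bn\in\N^J}\delta^{|\bn|-\delta R}\le\delta^{-\delta R}(1-\delta)^{-R}\le\exp\big(\delta R(\log(1/\delta)+2)\big)\le\exp\Big(\frac\nu{16m}\Big).
\end{equation}
For the last step, note that $\delta R=\nu/(125m^2)$ and that $3\log(10m)+2\le6m$ for $m\ge2$.

For large $N$ we have $\bc_\bn\ge a_0\one$. Moreover $\bc_\bn=N\bv_\bn+O(1)$, where $\bv_\bn:=\bb^{p,J}+\eta\sum_{s\in J}(n_s+1)\be_s$. By \eqref{eq:saving},
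$$
|\bv_\bn|\le R-\frac R{2m}+2\eta R=R\Big(1-\frac1{4m}\Big).
$$
So Lemma \ref{lem:limit}(2) and \eqref{eq:max} give
$$
D(\bc_\bn)\le(1+o(1))\,\mu(RN)^\nu\exp\Big(-\frac\nu{4m}\Big).
$$
Together with \eqref{eq:Da} and \eqref{eq:count}, this shows that
\begin{equation}\label{eq:drop}
\limsup_{N\to\infty}\sum_{\bc\in\Cc_p}\frac{D(\bc)}{D(\ba)}\le\exp\Big(\frac\nu{16m}-\frac\nu{4m}+\frac\nu{8m}\Big)\le\exp\Big(-\frac1{16m}\Big)\le1-\frac1{17m}.
\end{equation}

For each $N$, Lemma \ref{lem:limit}(1) provides an $i$ such that $D_i$ agrees with $D$ at $\ba$ and on all the sets $\Cc_p$. Apply Proposition \ref{prop:det} to $\alpha_i$, and use \eqref{eq:contra} and \eqref{eq:drop}. We get
$$
(RN+O(1))\frac{S(P)}{(10m)^6}+O(\log N)\ge\frac1{2m}\Big(\frac1{17m}-o(1)\Big)\sum_{p\in P}k_p\log p.
$$
After dividing by $RN\,S(P)$ and letting $N\to\infty$, this becomes
$$
\frac1{10^6m^6}\ge\frac{\delta\eta}{34m^2}=\frac1{272000\,m^6},
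$$
which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Northcott}]
The primes that split completely in $K$ have positive Dirichlet density, so the sum of $(\log p)/p$ over them diverges.

For (1), let $B>0$ and choose a finite set $P$ of such primes with $(10m)^{-6}S(P)>B$. An element $\alpha$ of the compositum lies in $K[f]$ for some squarefree $f$. By Lemma \ref{lem:cft}(2), every $p\in P$ is good for $K(\alpha)/K$. If $h(\alpha)\le B$, then Theorem \ref{thm:main} gives $[K(\alpha):K]<n_0(m,P)$. By Northcott's theorem there are only finitely many such $\alpha$.

For (2), choose a finite set $P$ of odd split primes $p>2B^2+1$ with $20^{-6}S(P)>\frac12\log(1+B^2)$. Let $\alpha\neq0$ be an algebraic integer in the compositum with $\|\alpha\|\le B$. By Lemma \ref{lem:wild}, every $p\in P$ is good for $K(\alpha)/K$. By \eqref{eq:mean} we have $h(\alpha)<20^{-6}S(P)$, and we conclude as before.
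\end{proof}

\section{The Unramified Case and the Proof of Theorem \ref{thm:almostall}}\label{sec:unram}

When the primes in $P$ are unramified, each linear form $\ell_s$ involves a single variable. It is then enough to eliminate one variable at a time, and the limit process can be avoided.

\begin{lemma}\label{lem:concave}
Let $U\subset L$ be a $K$-subspace and $x\in L$. Put $U_t:=U+xU+\dots+x^tU$ for $t\in\N$, and $U_{-1}:=0$.
\begin{enumerate}
\item The numbers $\dim(U_t/U_{t-1})$ are non-increasing in $t\ge0$. Consequently, so are the numbers $(\dim U_t)/(t+1)$.
\item If $t\dim(U_1/U)<\dim U$, then there is a $u\ne0$ with $u,xu,\dots,x^tu\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $x$ maps $U_t/U_{t-1}$ onto $U_{t+1}/U_t$, which proves (1). For (2), let $U^{(i)}$ be the space of all $u$ with $u,xu,\dots,x^iu\in U$. Then $U^{(i+1)}$ is the kernel of the map $U^{(i)}\to U_1/U$ given by $u\mapsto x^{i+1}u$. So $U^{(t)}$ has codimension at most $t\dim(U_1/U)$ in $U$.
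\end{proof}

\begin{theorem}\label{thm:explicit}
Let $K$ be a number field of degree $m\ge2$, and $L=K(\alpha)$ a ring class extension. Let $Y$ be a positive integer, and $P$ a set of primes $p\le Y$ that split completely in $K$ and are unramified in $L$. If
$$
\sum_{p\in P}\frac1p\le\frac1{13}\qquad\text{and}\qquad[L:K]>(8Y+1)^{m^{|P|}},
$$
then
$$
h(\alpha)\ge\frac{S(P)}{144m}-\frac12.
$$
\end{theorem}

\begin{proof}
We work in the unramified case of Section \ref{subsec:family}, so that $|A|=m^{|P|}$. Put $a:=4Y$ and $b_p:=\lfloor13a/p\rfloor$. Then $\sum_pb_p\le a$. For $s\in A$ the indices $s$ and $s(p,0)$, $p\in P$, are pairwise distinct, and we set
$$
\ba(s):=a\,\be_s+\sum_{p\in P}b_p\be_{s(p,0)},\qquad\ba'(s):=\ba(s)-\frac a2\be_s.
$$

We claim that $D(\ba'(s))\le\frac{11}{13}D(\ba(s))$ for some $s$. Suppose not. Then for every $s$, raising the degree in $x_s$ from $a/2$ to $a$ adds less than $\frac2{13}D(\ba(s))$ to the dimension. By Lemma \ref{lem:concave}(1),
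$$
D(\ba(s)+\be_s)-D(\ba(s))<\frac4{13a}D(\ba(s)).
$$
By Lemma \ref{lem:concave}(2), there is a $u_s\ne0$ such that $u_sx_s^t\in W(\ba(s))$ for $0\le t\le3a$. Each map $s\mapsto s(p,0)$ permutes $A$, so $\sum_s\ba(s)\le2a\one$. Hence $u:=\prod_su_s$ satisfies
$$
u\,W(3a\one)\subset W(2a\one).
$$
Comparing dimensions, we find $W(3a\one)=W(2a\one)$. This space contains $1$ and is now stable under multiplication by every $x_s$, so it equals $L$. Then \eqref{eq:trivial} gives $[L:K]\le(2a+1)^{|A|}$, contrary to our assumption. This proves the claim.

Fix $s$ as in the claim, and apply Proposition \ref{prop:det} with
$$
\ba=\ba(s),\qquad J_p=\{s\},\qquad k_p=\Big\lfloor\frac a{2p}\Big\rfloor\ge\frac a{3p}.
$$
The single vector $\bc_p:=\ba'(s)+(a/p)\be_{s(p,0)}$ is a $k_p$-cover. By Lemma \ref{lem:concave}(1) for the variable $x_{s(p,0)}$,
$$
D(\bc_p)\le\frac{b_p+1+a/p}{b_p+1}D(\ba'(s))\le\frac{14}{13}\cdot\frac{11}{13}D(\ba)\le\frac{11}{12}D(\ba).
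$$
Furthermore $\log D(\ba)\le|\ba|\le2a$ by \eqref{eq:trivial}. So \eqref{eq:det} yields $2a\,h(\alpha)+a\ge aS(P)/(72m)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:almostall}]
Let $X$ be large, put $Y:=\lfloor\log\log X\rfloor$, and let $P_0$ be the set of primes in $(Y^{19/20},Y]$. By Mertens' theorems,
$$
\sum_{p\in P_0}\frac1p=\log\frac{20}{19}+o(1)<\frac1{13},\qquad S(P_0)=\frac{\log Y}{20}+O(1).
$$
For an integer $d$, let $P_d$ be the set of $p\in P_0$ with $(\frac dp)=1$. For $p\in P_0$, let $\psi_p(d)$ be $1-\frac{p-1}{2p}$ if $p\in P_d$, and $-\frac{p-1}{2p}$ otherwise. Then
$$
S(P_d)=\frac{\log Y}{40}+O(1)+\sum_{p\in P_0}\psi_p(d)\frac{\log p}p.
$$
The function $\psi_p$ is bounded by $1$, and has period $p$ and mean zero. For $p\ne q$, the sum of $\psi_p\psi_q$ over any interval is therefore at most $pq$ in absolute value. It follows that
$$
\sum_{-X\le d<0}\Bigg(\sum_{p\in P_0}\psi_p(d)\frac{\log p}p\Bigg)^2\le X\sum_p\frac{\log^2p}{p^2}+(Y\log Y)^2=O(X).
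$$
Hence $S(P_d)\ge(\log Y)/50$ for all but $O(X/\log^2Y)=o(X)$ integers $d\in[-X,0)$.

Let $d$ be a discriminant with this property and $\sqrt X\le|d|\le X$. The primes in $P_d$ split in $K_d$ and do not divide the conductor, so they are unramified in $H_d$. Siegel's theorem \cite{Sie} and the class number formula for orders give $[H_d:K_d]\ge|d|^{1/4}\ge X^{1/8}$ for large $X$. On the other hand $2^{|P_d|}\le2^Y\le(\log X)^{\log2}$, so that $(8Y+1)^{2^{|P_d|}}=X^{o(1)}$. Thus Theorem \ref{thm:explicit} applies to every $\alpha$ with $H_d=K_d(\alpha)$, and gives
$$
h(\alpha)\ge\frac{\log Y}{14400}-\frac12\ge\frac{\log\log\log|d|}{15000}
$$
once $X$ is large enough. So the inequality of the theorem fails for only $o(X)$ discriminants with $|d|\le X$.
\end{proof}

\end{document}
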